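\documentclass[a4paper,10pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\title{Imaginary K\"ahlerian Killing spinors with arbitrary coefficients}
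\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, locally and in the complete case, the K\"ahler manifolds carrying an imaginary K\"ahlerian Killing spinor in an arbitrary Dirac bundle, for instance that of a $\Spinc$ structure. The Killing number may be a function. We determine all such spinors and give the optimal bound for their number on manifolds which are not locally complex hyperbolic.
\end{abstract}

\section{Introduction}

Throughout, $(M^{2n},g,J)$ is a connected K\"ahler manifold and $\Omega=g(J\cdot,\cdot)$. We regard $TM$ as a complex vector bundle with Hermitian metric $h=g-i\Omega$; Hermitian forms are linear in their first argument. A \emph{coefficient bundle} is a Hermitian vector bundle $E\to M$ with a unitary connection, on whose curvature nothing is assumed. The twisted spinor bundle is the sum of the bundles $\Sigma^E_r=\Lambda^rTM\otimes E$, with Clifford multiplication $X\cdot=X\wedge{}-X\ip{}$, where $X\ip{}$ is the adjoint of $X\wedge{}$. For $p_\pm(X)=\frac12(X\mp iJX)$ this gives $p_+(X)\cdot=X\wedge{}$ and $p_-(X)\cdot=-X\ip{}$. Every Dirac bundle over $M$ has this form \cite[Sec.~3.3]{BGV}. Line bundles $E$ correspond to $\Spinc$ structures with connection, and square roots of the canonical bundle $K_M$ to spin structures.

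\begin{defi}
Let $\alpha\in C^\infty(M,\C)$ and $1\le r\le n$. An \emph{$\alpha$-K\"ahlerian Killing spinor of degree $r$ with coefficients in $E$} is a section $(\psi,\phi)$ of $\Sigma^E_{r-1}\oplus\Sigma^E_r$ such that, for all $X\in TM$,
\begin{equation}\label{KK}
\nabla_X\psi=-\alpha\,p_-(X)\cdot\phi,\qquad \nabla_X\phi=-\alpha\,p_+(X)\cdot\psi .
\end{equation}
We write $\cK_r(M,E)$ for the space of solutions with $\alpha=i$, and $r':=n+1-r$.
\end{defi}

An inhomogeneous solution of \eqref{KK} is a sum of such pairs and of parallel sections of $\Sigma_0^E$ and $\Sigma^E_n$. The latter exist on every K\"ahler manifold for suitable $E$, and we disregard them. A constant $\alpha\in i\R^*$ is reduced to $i$ by passing to $|\alpha|^2g$ and, if necessary, changing the sign of $\phi$.

For spin structures and constant $\alpha$, the equation is due to K.-D.~Kirchberg, and the real case was settled by A.~Moroianu \cite{Mo95}. In the imaginary case Kirchberg \cite{Ki} proved that $M$ is Einstein and that $r=r'$, so that $n$ is odd. For $n=3$ he obtained constant holomorphic sectional curvature. N.~Ginoux and U.~Semmelmann \cite{GS} determined the doubly warped products carrying such spinors. They also proved \cite[Thm.~4.1]{GS} that a complete $M$ is one of these products if $|\psi|=|\phi|$ and $W\cdot\psi=\mu\phi$ for a real vector field $W$ and a continuous function $\mu\not\equiv0$. Twisted solutions are needed in even dimension, where they were used to study asymptotically complex hyperbolic manifolds \cite{BH,MM}. For the Riemannian Killing equation, H.~Baum's classification \cite{Ba} was extended to Killing functions by H.-B.~Rademacher \cite{Ra} and to $\Spinc$ structures by N.~Gro{\ss}e and R.~Nakad \cite{GN}.

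In this paper we remove both assumptions on the spinor from \cite[Thm.~4.1]{GS}, drop the spin condition, and allow every coefficient bundle and every Killing function. Let $n\ge2$. We first show that a Killing function which is not real-valued is an imaginary constant, whereas real-valued functions put no restriction on $M$ (Proposition~\ref{function}). We then find all solutions, for all $r$ and $E$ at once (Theorem~\ref{solutions}).

Our main result (Theorem~\ref{main}) states that a complete $M$ has $\cK_r(M,E)\ne0$ for some $r$ and $E$ if and only if it belongs to one of two families. The first consists of doubly warped products over arbitrary complete Sasakian manifolds. The second consists of bundles of complex hyperbolic spaces over complete K\"ahler manifolds. All dimensions occur, and $M$ need be neither spin nor Einstein. The same two families are characterized by a scalar equation, namely Tanno's equation \cite{Ta} with negative constant. Without completeness there is one further model (Theorem~\ref{local}). Finally, we prove the sharp estimate
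\[
\dim\cK_r(M,E)\le\binom{n-1}{\min(r,r')}\rk E
\]
for every $M$ which is not locally isometric to the complex hyperbolic space $\C\mathrm H^n$ of holomorphic sectional curvature $-4$ (Theorem~\ref{gap}).

The method is a holonomy reduction, as in C.~B\"ar's cone construction \cite{Bar} and its use for Baum's theorem in \cite{ACGL}. The connection we use and its relation to Tanno's equation are known, see \cite{FR,CMR,MM}. On a dense open set, the metrics solving that equation were described locally in \cite{CMR}, by means of the Hamiltonian $2$-forms of \cite{ACG}. The model metrics are known too, and go back to Calabi's ansatz; for ball bundles see \cite{WYZR,EXX}. Doubly warped products and disc bundles were characterized by Hessian equations in \cite{Sa,GHPS}. The step from spinors to holonomy is made by Lemma~\ref{dichotomy}, which holds for arbitrary coefficients.

\section{General integrability conditions}

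We begin with the Killing function.

\begin{prop}\label{function}
Let $n\ge2$.
\begin{itemize}
\item[i)] If a non-zero $\alpha$-K\"ahlerian Killing spinor exists, then $\alpha$ is real-valued or a constant in $i\R^*$.
\item[ii)] Every real-valued $\alpha$ occurs on every $M$ and in every degree, for a suitable $E$.
\end{itemize}
\end{prop}

\begin{proof}
For real $\alpha$, the connection $(\psi,\phi)\mapsto(\nabla_X\psi-\alpha X\ip\phi,\ \nabla_X\phi+\alpha X\wedge\psi)$ on $\Lambda^{r-1}TM\oplus\Lambda^rTM$ is unitary. If $E$ is the dual bundle with the dual connection, the identity section solves \eqref{KK}. This proves ii).

For i), note that $(\psi,\phi)$ is parallel for a linear connection and so has no zero. Put
\[
w(X)=\la X\wedge\psi,\phi\ra,\quad P(X,Y)=\la X\wedge\psi,Y\wedge\psi\ra,\quad Q(X,Y)=\la Y\ip\phi,X\ip\phi\ra,\quad C=P+Q.
\]
The Hermitian forms $P,Q$ are non-negative. One has $\rk Q\ge r$ where $\phi\neq0$, and $\rk P\ge r'$ where $\psi\ne0$. We claim:

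\smallskip
$(*)$ \emph{There is no non-empty open set on which $\alpha\ne0$ and $\rk C\le1$.}
\smallskip

\noindent Indeed $r\ge2$ or $r'\ge2$, so $\phi$ or $\psi$ would vanish on such a set. By \eqref{KK} the other component would vanish too.

From \eqref{KK} we obtain
\[
d|\phi|^2=-2\operatorname{Re}(\alpha w),\qquad d|\psi|^2=2\operatorname{Re}(\bar\alpha w),\qquad (\nabla_Yw)(X)=\alpha Q(X,Y)-\bar\alpha P(X,Y).
\]
Let $X\in\ker w$. The symmetry of the Hessians of $|\phi|^2$ and $|\psi|^2$ on the pair $(X,JX)$ gives $\operatorname{Im}(\alpha^2)Q(X,X)=\operatorname{Im}(\alpha^2)P(X,X)=0$. Thus $\rk C\le1$ where $\operatorname{Im}(\alpha^2)\ne0$, and $\alpha^2$ is real by $(*)$.

On the open set $\{\alpha^2<0\}$ we have $\bar\alpha=-\alpha$. In holomorphic coordinates, $\nabla_cw_a=0$ and $\nabla_{\bar b}w_a=\alpha C_{a\bar b}$ there. The part of $(\nabla_ZC)(X,Y)$ which is complex linear in $Z$ equals
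\[
-\alpha\,\big\la Z\wedge (Y\ip(X\wedge\psi))+X\wedge (Y\ip(Z\wedge\psi)),\ \phi\big\ra,
\]
so $\nabla_cC_{a\bar b}$ is symmetric in $a,c$. By the Bianchi identity, so is $\nabla_c\nabla_{\bar b}w_a=[\nabla_c,\nabla_{\bar b}]w_a$. Hence $(\partial_c\alpha)C_{a\bar b}=(\partial_a\alpha)C_{c\bar b}$, which forces $\rk C\le1$ where $\partial\alpha\neq0$. By $(*)$, the imaginary function $\alpha$ is locally constant on $\{\alpha^2<0\}$. Its level set for any value in $i\R^*$ is therefore open and closed in $M$.
\end{proof}

From now on $\alpha=i$. For $\epsilon=\pm1$, let $\cT^\epsilon(M)$ be the orthogonal sum $TM\oplus\C\tau$, where $\la\tau,\tau\ra=\epsilon$, with the metric connection
\begin{equation}\label{D}
D_X\tau=X,\qquad D_XY=\nabla_XY-\epsilon\,h(Y,X)\tau .
\end{equation}
Its curvature multiplies $\tau$ by $-2i\epsilon\Omega$. We mostly need $\cT=\cT(M):=\cT^{-1}(M)$, which has signature $(n,1)$. The curvature of $\cT$ is $2i\Omega\,\Id+R^0$, where
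\begin{equation}\label{R0}
R^0_{X,Y}\tau=0,\qquad R^0_{X,Y}Z=R_{X,Y}Z+h(Z,Y)X-h(Z,X)Y-2i\Omega(X,Y)Z
\end{equation}
and $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Thus $R^0$ is the difference between the curvature tensors of $M$ and of $\C\mathrm H^n$. We shall use two consequences of its curvature symmetries.
\begin{itemize}
\item[(B1)] If all $R^0_{Y,Z}$ annihilate $X\in T_xM$, then $R^0_{X,\cdot}=0$.
\item[(B2)] If all $R^0_{Y,Z}$ preserve $\cH\subset T_xM$, then $R^0$ is the sum of a curvature tensor on $\cH$ and one on $\cH^\perp$.
\end{itemize}

\begin{lem}\label{parallel}
The map $(\psi,\phi)\mapsto\Psi=\phi+i\tau\wedge\psi$ identifies $\cK_r(M,E)$ with the space of parallel sections of $\Lambda^r\cT\otimes E$.
\end{lem}

\begin{proof}
By \eqref{D}, $D_X\Psi=\nabla_X\phi+iX\wedge\psi+i\tau\wedge(\nabla_X\psi-iX\ip\phi)$.
\end{proof}

A subbundle is called \emph{positive} if the Hermitian form is positive definite on it. A \emph{unitary null line} is a parallel null line subbundle whose induced connection preserves some positive definite metric.

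\begin{lem}\label{dichotomy}
Let $\cG\to M$ be a Hermitian bundle of signature $(k,1)$ with a metric connection, and assume that it has no non-zero parallel positive subbundle. Let $E$ be a coefficient bundle and $\Psi\ne0$ a parallel section of $\Lambda^j\cG\otimes E$, where $1\le j\le k$. Then $\cG$ contains a unitary null line $\ell$ such that $\Psi$ is a section of $(\ell\wedge\Lambda^{j-1}\ell^\perp)\otimes E$.
\end{lem}

\begin{proof}
Define a parallel self-adjoint endomorphism $A$ of $\cG$ by $\la Av,v'\ra=\la v'\ip\Psi,v\ip\Psi\ra$. The images and kernels of the operators $A+\lambda$ are parallel subbundles, so we may work in one fibre. Put $q(v)=\la Av,v\ra$. If $\la v,v\ra\le0$, then $q(v)\ge0$, because $v\ip\Psi\in\Lambda^{j-1}v^\perp\otimes E$ and $v^\perp$ is positive semi-definite.

Suppose that $q>0$ on all non-zero null vectors. Then $q$ is proper on $\{\la v,v\ra=-1\}$ and attains its minimum at some $v$, which satisfies $Av=-q(v)v$. Write $\Psi=b+v\wedge c$ with $b,c\in\Lambda v^\perp\otimes E$. Then $q(v)=|c|^2$, and for $X\perp v$
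\[
\la(A+|c|^2)X,X\ra=|X\ip b|^2-|X\ip c|^2+|X|^2|c|^2=|X\ip b|^2+|X\wedge c|^2 .
\]
This does not vanish identically, since $1\le j\le k$. The image of $A+|c|^2$ is therefore a non-zero subspace of $v^\perp$, contrary to the assumption on $\cG$.

Hence $q(v)=0$ for some null vector $v\ne0$. Choose a null vector $v'$ with $\la v,v'\ra=1$, let $U=\{v,v'\}^\perp$, and write
\[
\Psi=v\wedge a+b+v\wedge v'\wedge c+v'\wedge d,\qquad a,b,c,d\in\Lambda U\otimes E .
\]
Since $v\ip\Psi=d-v\wedge c$, we have $|d|^2=q(v)=0$. Consequently, for $X\in U$,
\[
v\ip\Psi=-v\wedge c,\qquad v'\ip\Psi=a+v'\wedge c,\qquad X\ip\Psi=-v\wedge(X\ip a)+X\ip b+v\wedge v'\wedge(X\ip c).
\]
It follows that $A':=A+|c|^2$ annihilates $v$, and so has its image in $v^\perp$. On $v^\perp/\C v\cong U$ it induces the self-adjoint operator with quadratic form $|X\ip b|^2+|X\wedge c|^2$. A non-zero eigenvalue of this operator would be an eigenvalue of $A'$. The corresponding eigenspace of $A'$ would lie in $v^\perp$ and not contain $v$, so it would be positive. This is excluded, and the quadratic form vanishes. As $b$ has degree $j\ge1$ and $c$ has degree $j-2<\dim U$, we get $b=c=0$.

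Thus $\Psi=v\wedge a$ and $A=|a|^2\la\cdot,v\ra v$. The holonomy group commutes with $A$, so it multiplies $v$ by numbers of modulus one.
\end{proof}

We can now list the solutions. Completeness is not needed here.

\begin{thm}\label{solutions}
Let $\cF\subset\cT$ be a parallel positive subbundle of maximal rank $m\ge0$. Put $\cG=\cF^\perp$ and $k=n-m$. Then $\cG$ contains at most one unitary null line $\ell$. Let
\begin{equation}\label{U}
\cU_r=\Lambda^r\cF\ \oplus\ \big(\det\cG\otimes\Lambda^{r-k-1}\cF\big)\ \oplus\ \big(\ell\wedge\Lambda^{r-1}\ell^\perp\big)\ \subset\ \Lambda^r\cT,
\end{equation}
where $\ell^\perp$ is taken in $\cT$ and the last summand is omitted if there is no $\ell$. Then $\cU_r$ is parallel and has a parallel positive definite metric. For every $E$, the space $\cK_r(M,E)$ consists of the parallel sections of $\cU_r\otimes E$.

In particular, $\cK_r(M,E)\neq0$ for some $r$ and $E$ if and only if $\cT$ contains a non-zero parallel positive subbundle or a unitary null line.
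\end{thm}

\begin{proof}
By maximality, $\cG$ has no non-zero parallel positive subbundle. Suppose that it contains two unitary null lines, spanned at some point by $v,v'$ with $\la v,v'\ra=1$. Each holonomy transformation multiplies $v$ and $v'$ by the same number of modulus one. It thus preserves the positive line $\C(v+v')$, a contradiction.

The three summands are parallel. They have parallel positive definite metrics, the last one because it is isomorphic to $\ell\otimes\Lambda^{r-1}(\ell^\perp/\ell)$. A parallel section of $\Lambda^r\cT\otimes E$ has parallel components in the bundles $\Lambda^j\cG\otimes(\Lambda^{r-j}\cF\otimes E)$. The values $j=0$ and $j=k+1$ give the first two summands. For $1\le j\le k$, Lemma~\ref{dichotomy} with the coefficient bundle $\Lambda^{r-j}\cF\otimes E$ places the component in the third.

If $m=0$ and there is no $\ell$, then $\cU_r=0$ for $1\le r\le n$. Otherwise $\cU_1\ne0$, and $E=\cU_1^*$ gives a non-zero solution.
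\end{proof}

For a real function $f$, put $V=\frac12\operatorname{grad}f$. Tanno's equation with negative constant reads
\begin{equation}\label{Tanno}
\nabla^2_{X,Y}V=2g(X,V)Y+h(Y,V)X+h(Y,X)V .
\end{equation}
In the spin case it is satisfied by $f=|\psi|^2$, see \cite[Lemma~2.2]{GS}.

\begin{lem}\label{scalar}
For $n\ge2$, equation \eqref{Tanno} has a non-constant solution if and only if $\cT$ contains a non-zero parallel positive subbundle or a unitary null line.
\end{lem}

\begin{proof}
A self-adjoint endomorphism of $\cT$ has the form $A\tau=V-f\tau$, $AY=A_0Y-h(Y,V)\tau$, with $f$ real and $A_0$ Hermitian. By \eqref{D} it is parallel if and only if
\[
\operatorname{grad}f=2V,\qquad\nabla V=A_0+f\,\Id,\qquad(\nabla_XA_0)Y=h(Y,V)X+h(Y,X)V .
\]
So non-scalar parallel $A$ correspond to the non-constant solutions of \eqref{Tanno} for which $\nabla V$ is complex linear.

The last condition is automatic. By \eqref{Tanno}, the antilinear part $C$ of $\nabla V$ is parallel and $R^0_{X,Y}V=0$. By (B1), $R_{V,JV}=2iG$ with $GZ=|V|^2Z+h(Z,V)V$. Since $C$ commutes with the curvature, it anticommutes with $G$. But $G$ is positive definite where $V\ne0$, so $C=0$.

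A non-zero parallel positive subbundle yields a non-scalar $A$ by orthogonal projection. A unitary null line yields $A=\la\cdot,v\ra v$, where $v$ is any local unit section. Conversely, let $A$ be parallel, self-adjoint and non-scalar. Its generalized eigenbundles, with conjugate eigenvalues grouped together, are non-degenerate and mutually orthogonal. If there are at least two, one is positive. A non-real pair gives a sum of two null subbundles, which has rank $2<n+1$. In the remaining case $A-\lambda$ is nilpotent for some real $\lambda$. Its last non-zero power has null image, hence equals $\pm\la\cdot,v\ra v$ for a null vector $v$, and $\C v$ is a unitary null line.
\end{proof}

\section{Doubly warped products and ball bundles with imaginary K\"ahlerian Killing spinors}

In this section we construct the manifolds whose bundle $\cT$ has one of the two kinds of subbundles found above, and show that there are no others.

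Let $(S^{2n-1},\hat g,\hat\xi)$ be Sasakian, with $\cD=\hat\xi^\perp$ and transversal complex structure $J=-\nabla^S\hat\xi$. We equip $\cD$ with the transversal Levi-Civita connection $\hat\nabla$. Let
\[
H(S)=\big(S\times\R,\ e^{4t}\hat g_{\hat\xi}\oplus e^{2t}\hat g_{\cD}\oplus dt^2\big),\qquad J(e^{-2t}\hat\xi)=\partial_t .
\]
This is the K\"ahler doubly warped product of \cite[Lemma~3.4]{GS} with $\rho=\sigma=e^t$. It is complete if and only if $S$ is.

\begin{lem}\label{horo}
The bundle $\cT(H(S))$ contains a unitary null line $\ell$, and $\ell^\perp/\ell\cong\ell\otimes\cD$ as bundles with connection. Conversely, if $\cT(M)$ contains a unitary null line, then $M$ is locally of the form $H(S)$, with $\ell$ the given line. This holds globally if $M$ is complete.
\end{lem}

\begin{proof}
A null line is spanned by $v=\tau-\nu$ for a unique unit vector field $\nu$. By \eqref{D} it is parallel if and only if $\nabla_X\nu=X-h(\nu,X)\nu$, and then $D_Xv=-h(\nu,X)v$. It is unitary if and only if moreover $\nu=\operatorname{grad}t$ for a function $t$. With $\xi=-J\nu$ and $\cD=\{\nu,\xi\}^\perp$, the equation for $\nu$ means
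\begin{equation}\label{nu}
\nabla_\nu\nu=0,\qquad\nabla_\xi\nu=2\xi,\qquad\nabla_Z\nu=Z\quad(Z\in\cD).
\end{equation}
On $H(S)$ this holds for $\nu=\partial_t$, by the formulas for the Levi-Civita connection in \cite[Sec.~3]{GS}. They also show that, for a section $Z$ of $\cD$ over $S$, the $\cD$-component of $\nabla_X(e^{-t}Z)$ is $e^{-t}(\hat\nabla_XZ-ig(\xi,X)Z)$. Now $\ell^\perp=\ell\oplus\cD$ and $D_X(e^tv)=-ig(\xi,X)e^tv$. So $e^tv\otimes Z\mapsto e^{-t}Z$ is the required isomorphism.

For the converse we follow the proof of \cite[Thm.~4.1]{GS}. From \eqref{nu} we get $\nabla_\nu\xi=0$, $\nabla_\xi\xi=-2\nu$ and $\nabla_Z\xi=-JZ$. On a level set $S$ of $t$, the field $\xi$ is therefore a unit Killing field with $\nabla^S\xi=-J$ on $\cD$. The transversal connection is the $\cD$-component of $\nabla$ plus $g(\xi,\cdot)J$. It commutes with $J$, so $S$ is Sasakian. Furthermore $[\nu,\xi]=-2\xi$ and $[\nu,Z]=\nabla_\nu Z-Z$. Hence the flow of $\nu$ preserves $\R\xi$, $\cD$ and $J|_\cD$, and it multiplies lengths by $e^{2t}$ on $\R\xi$ and by $e^t$ on $\cD$. This identifies $M$ locally with $H(S)$. If $M$ is complete, then so is $\nu$, and the flow gives a diffeomorphism $S\times\R\to M$ because $\nu(t)=1$.
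\end{proof}

The other models come from the following standard way of recognizing the bundles $\cT^\epsilon$. Let $\cE\to P$ be a bundle with a non-degenerate Hermitian form and a metric connection. Let $L\subset\cE$ be a line subbundle on which the form has sign $\epsilon$, with $L^\perp$ positive. Give $L$ the projected connection and the metric $\epsilon\la\cdot,\cdot\ra$. Let $\tau$ be the tautological section of $L\otimes L^*\subset\cE\otimes L^*$, and put
\[
\beta=D\tau:TP\longrightarrow L^\perp\otimes L^* .
\]
The map $\beta$ is natural under pull-back. It does not change if $\cE$ and $L$ are tensored with a Hermitian line bundle with unitary connection.

\begin{lem}\label{cartan}
Assume that $\beta$ is bijective and that the curvature of $\cE$ preserves $L$. Then the Hermitian structure which $\beta$ induces on $P$ is K\"ahler, and $\cE\otimes L^*\cong\cT^\epsilon(P)$.
\end{lem}

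\begin{proof}
Under $\cE\otimes L^*=TP\oplus\C\tau$, the connection has the form \eqref{D} for some Hermitian connection $\nabla$. The torsion of $\nabla$ is the $TP$-component of $R^D\tau$, which vanishes.
\end{proof}

Let $N^{2k}$ be a K\"ahler manifold, possibly a point. A coefficient bundle $\pi:F\to N$ of rank $m\ge1$ is called \emph{admissible} if its curvature is $2i\Omega_N\Id$. An example is a sum of copies of a line bundle with curvature $2i\Omega_N$. On the open unit ball bundle $B(F)=\{z\in F:|z|<1\}$ consider
\[
\cE=\pi^*(\cT(N)\oplus F),\qquad L=\C(\tau_N+z).
\]
The curvature of $\cE$ multiplies $\tau_N+z$ by $2i\pi^*\Omega_N$. The derivative $D(\tau_N+z)=d\pi+\nabla z$ is a bijection onto the complement $\pi^*(TN\oplus F)$ of $L$. By Lemma~\ref{cartan}, $B(F)$ is a K\"ahler manifold with metric
\[
g=\frac{\pi^*g_N+|\nabla z|^2}{1-|z|^2}+\frac{|\la\nabla z,z\ra|^2}{(1-|z|^2)^2},
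\]
and $\cT(B(F))=\pi^*(\cT(N)\oplus F)\otimes L^*$ contains the parallel positive subbundle $\pi^*F\otimes L^*$. The fibres are copies of $\C\mathrm H^m$. The zero section is totally geodesic, being the fixed set of $z\mapsto-z$. Since $\pi$ and $\operatorname{artanh}|z|$ are $1$-Lipschitz, $B(F)$ is complete if and only if $N$ is.

\begin{lem}\label{ball}
Let $\cF\subset\cT(M)$ be a parallel positive subbundle of rank $m\ge1$, and let $N$ be the zero set of the $\cF$-component of $\tau$. Then $N$ is a complex submanifold with admissible normal bundle $F=\cF|_N$. Each point of $N$ has a neighbourhood which is holomorphically isometric to an open subset of $B(F)$. If $M$ is complete, then $N\neq\emptyset$, $M\cong B(F)$ and $\cF=\pi^*F\otimes L^*$.
\end{lem}

\begin{proof}
Put $\cG=\cF^\perp$. The derivative of the $\cF$-component of $\tau$ is the projection $TM\to\cF$, and $\cF\subset TM$ along $N$. So $N$ is a complex submanifold with normal bundle $F$. As $D$ preserves $\cF$ and $\cG$, it is totally geodesic, $\cG|_N=\cT(N)$, and $D$ induces the normal connection on $F$. By (B2), $R^0_{X,Y}$ vanishes on $F$ for $X,Y\in TN$. Hence $F$ is admissible.

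At a point $x\notin N$ we can write uniquely
\begin{equation}\label{split}
\tau=\cosh d\;\tau_0+\sinh d\;e,\qquad d>0,\quad\tau_0\in\cG,\quad e\in\cF,\quad-\la\tau_0,\tau_0\ra=\la e,e\ra=1 .
\end{equation}
Then $\nu=\sinh d\;\tau_0+\cosh d\;e$ is a unit tangent vector. Since $R^0$ preserves $\cF$ and $\cG$ and annihilates $\tau$, it annihilates $\tau_0$, $e$ and $\nu$. By (B1), $R^0_{\nu,\cdot}=0$.

Along a unit speed geodesic $\gamma$ we have $D_t\tau=\gamma'$ and $D_t\gamma'=\tau$. If $\gamma(d)=x$ and $\gamma'(d)=\nu$, then $\tau(t)=\cosh t\;\tau_0+\sinh t\;e$ in a parallel frame. Thus $\gamma(0)\in N$ and $\gamma'(0)=e\in F$. Conversely, along any geodesic leaving $N$ normally $\tau(t)$ has this form, so that $d=t$ and $\nu=\gamma'(t)$ for $t>0$. Define
\[
\Phi(\tanh t\cdot e)=\exp(te),\qquad e\in F,\ |e|=1,\ t\ge0.
\]
This map is smooth near the zero section of $B(F)$. If $M$ is complete, we have just shown that it is a smooth bijection $B(F)\to M$.

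Parallel transport along the rays identifies $\Phi^*\cT$ with $\cE=\pi^*(\cT(N)\oplus F)$, and it carries $\C\tau$ to $L$ and $\Phi^*\cF$ to $\pi^*F$. Let $\theta$ be the difference of the two connections. It vanishes on the radial vector field, and its pull-back to the zero section is zero. The radial Lie derivative of $\theta$ is then the radial contraction of the difference of the curvatures. This is scalar, because $R^0_{\nu,\cdot}=0$. The trace-free part of $\theta$ is therefore invariant under $z\mapsto\lambda z$ for $0<\lambda\le1$. Letting $\lambda\to0$, we see that it vanishes. So the two connections define the same map $\beta$. For $\Phi^*\cT$ this map is $d\Phi$, and for $\cE$ it defines the K\"ahler structure of $B(F)$. Hence $\Phi$ is a holomorphic local isometry, and the claims follow.
\end{proof}

Away from $N$ there is more local freedom. Let $N_1,N_2$ be K\"ahler manifolds, possibly points. Let $\Xi\to N_1\times N_2$ be a Hermitian line bundle with a unitary connection of curvature $2i(\Omega_1+\Omega_2)$. On $\{z\in\Xi:0<|z|<1\}$ consider the pull-back $\cE$ of $\cT^{-1}(N_1)\oplus(\cT^{+1}(N_2)\otimes\Xi)$ and the line $L=\C(\tau_1+\tau_2\otimes z)$. The curvature multiplies both $\tau_1$ and $\tau_2\otimes z$ by $2i\Omega_1$, and $\beta$ is bijective because $z\neq0$. Lemma~\ref{cartan} gives the K\"ahler metric
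\[
\frac{g_1+|z|^2g_2}{1-|z|^2}+\frac{|\nabla z|^2}{(1-|z|^2)^2}.
\]
We call this manifold a \emph{join}. The second summand of $\cE$ yields a parallel positive subbundle of its bundle $\cT$.

\begin{lem}\label{join}
In the situation of Lemma~\ref{ball}, every point of $M\setminus N$ has a neighbourhood which is holomorphically isometric to an open subset of a join.
\end{lem}

\begin{proof}
In the notation of \eqref{split}, let $L_1=\C\tau_0\subset\cE_1:=\cG$ and $L_2=\C e\subset\cE_2:=\cF$. Put $\cH_j=\cE_j\cap L_j^\perp$. Then $TM=\C\nu\oplus\cH_1\oplus\cH_2$. Up to a non-zero factor, the map $\beta_j$ of the pair $(\cE_j,L_j)$ is the projection onto $\cH_j$.

The tensor $R^0$ annihilates $L_j$ and preserves $\cH_j$. By (B2), $R^0_{X,\cdot}$ vanishes on $\cE_j$ for $X\in\ker\beta_j$. The curvature of $L_j$ differs from $2i\Omega$ by a term quadratic in $\beta_j$. Hence the curvature of $\cE_j\otimes L_j^*$ is annihilated by contraction with $\ker\beta_j$. As $\beta_j=D\tau_j$, the distribution $\ker\beta_j$ is integrable. Moreover $\cE_j\otimes L_j^*$, its connection and $\tau_j$ descend to the local leaf space $N_j$. By Lemma~\ref{cartan}, $N_j$ is K\"ahler, and these two bundles are the pull-backs of $\cT^{-1}(N_1)$ and $\cT^{+1}(N_2)$.

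Comparing the actions of the curvature on $\tau_1$ and $\tau_2$, we find that $L_1$ has curvature $2i(\Omega-\Omega_1)$ and $L_2$ has curvature $2i(\Omega+\Omega_2)$. So $L_2\otimes L_1^*$ is locally the pull-back of a bundle $\Xi$ as above, and
\[
\cT\otimes L_1^*=\cT^{-1}(N_1)\oplus(\cT^{+1}(N_2)\otimes\Xi).
\]
The line $\C\tau\otimes L_1^*$ is spanned by $\tau_1+\tau_2\otimes z$ with $|z|=\tanh d$. The map $z$ pulls the pair $(\cE,L)$ of the join back to $(\cT\otimes L_1^*,\C\tau\otimes L_1^*)$. By the naturality of $\beta$, it is a holomorphic local isometry.
\end{proof}

\section{Classification in the general case}

We now combine the two preceding sections.

\begin{thm}\label{main}
Let $(M^{2n},g,J)$ be a connected complete K\"ahler manifold with $n\ge2$. The following are equivalent.
\begin{itemize}
\item[i)] $\cK_r(M,E)\ne0$ for some $r$ and some coefficient bundle $E$.
\item[ii)] $\cK_r(M,E)\ne0$ for some $r$ and some line bundle $E$, that is, for some $\Spinc$ structure.
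\item[iii)] Equation \eqref{Tanno} has a non-constant solution.
\item[iv)] $M$ is holomorphically isometric to $H(S)$ for a complete Sasakian manifold $S$, or to $B(F)$ for an admissible bundle $F$ over a complete K\"ahler manifold $N^{2k}$.
\end{itemize}
If any complete $M$ with $n\ge2$ carries a non-zero $\alpha$-K\"ahlerian Killing spinor for a function $\alpha$ which is not real-valued, then $\alpha$ is an imaginary constant and $(M,|\alpha|^2g,J)$ is as in iv).

To describe the solutions, write $M=B(F)$ with $\rk F$ maximal; if $M$ is not a ball bundle, put $F=0$ and $N=M$. Then $\cK_r(M,E)$ is the space of parallel sections of $\cU_r\otimes E$, where
\begin{equation}\label{Ugeom}
\cU_r=L^{-r}\otimes\pi^*\Big(\Lambda^rF\oplus\big(K_N^{-1}\otimes\Lambda^{r-k-1}F\big)\Big)\ \oplus\ \big(\ell^{\,r}\otimes\Lambda^{r-1}\cD\big).
\end{equation}
The last summand is present exactly when $N$ is of the form $H(S')$. In that case $M=H(S)$ as well, and $\ell,\cD$ are as in Lemma~\ref{horo}.
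\end{thm}

\begin{proof}
By Theorem~\ref{solutions} and Lemma~\ref{scalar}, each of i) and iii) means that $\cT$ contains a non-zero parallel positive subbundle $\cF$ or a unitary null line $\ell$. By Lemmas~\ref{horo} and~\ref{ball} and the construction of $B(F)$, this is equivalent to iv). It implies ii): take $E=\det\cF^*$ and $r=\rk\cF$, or $E=\ell^*$ and $r=1$. The implication ii)$\Rightarrow$i) is trivial, and the statement on $\alpha$ follows from Proposition~\ref{function}.

If $\rk F$ is maximal, then so is the rank of $\cF=\pi^*F\otimes L^*$, by Lemma~\ref{ball}. We have $\cG=\pi^*\cT(N)\otimes L^*$ and $\det\cT(N)=K_N^{-1}$. The bundle $\cG$ contains a unitary null line if and only if $\cT(N)$ does. Now \eqref{Ugeom} follows from \eqref{U} and Lemma~\ref{horo}.
\end{proof}

\begin{thm}\label{local}
Let $M$ be a connected K\"ahler manifold, not necessarily complete, with $\cK_r(M,E)\ne0$ for some $r$ and $E$. Then every point of $M$ has a neighbourhood which is holomorphically isometric to an open subset of some $H(S)$, some $B(F)$ or some join. Conversely, each of these models carries a non-zero solution for some $\Spinc$ structure.
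\end{thm}

\begin{proof}
Apply Theorem~\ref{solutions} and Lemmas~\ref{horo}, \ref{ball} and~\ref{join}. For the converse, choose $E$ and $r$ as in the preceding proof.
\end{proof}

For line bundles, the degrees which occur can be read off as follows.

\begin{cor}
Let $M$ be complete with $n\geq2$, and fix $r$. Some $\Spinc$ structure on $M$ has a non-zero $i$-K\"ahlerian Killing spinor of degree $r$ if and only if one of the following holds:
\begin{itemize}
\item[i)] $M=H(S)$ and $\Lambda^{r-1}\cD$ contains a parallel line subbundle;
\item[ii)] $M=B(F)$ and $\Lambda^rF$ or $\Lambda^{r'}F$ contains a parallel line subbundle.
\end{itemize}
If $M$ is simply connected, the condition on $F$ in ii) means $\rk F\ge\min(r,r')$.
\end{cor}

\begin{proof}
A solution with coefficients in some line bundle exists if and only if $\Lambda^r\cT$ has a parallel line subbundle with unitary holonomy. By Theorem~\ref{main}, one of the three summands of \eqref{Ugeom} then contains such a line. Conversely, the corresponding parallel subbundles of $\Lambda^r\cT$ are defined on every $H(S)$ and $B(F)$ respectively, and have unitary holonomy. It remains to note that $\Lambda^{r-k-1}F\cong\det F\otimes(\Lambda^{r'}F)^*$, and that $F$ has scalar holonomy if $N$ is simply connected.
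\end{proof}

\begin{rem}
Let $E^2=K_M$, so that $r=r'$ by \cite{Ki}. The last summand of \eqref{Ugeom} gives the spinors of \cite[Thm.~4.1]{GS}. Put $\Theta=E|_N$, a square root of $K_N\otimes\det F^*$. The other two summands give the parallel sections of $\Lambda^rF\otimes\Theta$ and of its dual. These can exist only if $\rk F\ge r$ and $\mathrm{Ric}_N=-2(k+1)g_N$.

For example, let $N\subset\C\mathrm P^3$ be a smooth surface of degree $7$, with its Aubin--Yau metric normalized by $\mathrm{Ric}_N=-6g_N$. For odd $n\ge5$ take $F=\mathcal O(-1)^{\oplus(n-2)}$ and $\Theta=\mathcal O(r)$. Then $B(F)$ is a complete spin manifold with $2\binom{n-2}r$ independent solutions. It contains a compact complex surface, so its K\"ahler form is not exact. Hence it is none of the doubly warped products of \cite[Thm.~3.9]{GS}.
\end{rem}

We end with the number of solutions. On $\C\mathrm H^n$ it equals $\binom{n+1}r\rk E$ for suitable $E$. The next lemma is the algebraic content of the results of McK.~Wang \cite{Wa} and A.~Moroianu \cite{Mo97} on parallel spinors.

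\begin{lem}\label{berger}
Let $V_1$ be a Hermitian space of dimension $a$. Let $\fh_1\subset\mathfrak u(V_1)$ be a Lie algebra which acts irreducibly over $\R$ and is spanned by the values of a family of K\"ahler curvature tensors on $V_1$. Then one of the following holds.
\begin{itemize}
\item[(I)] $i\,\Id\in\fh_1$, and the only common eigenvectors of $\fh_1$ in $\Lambda V_1$ are those in $\Lambda^0V_1$ and those in $\Lambda^aV_1$.
\item[(II)] $a\ge2$ and $\fh_1$ is $\mathfrak{su}(a)$ or $\mathfrak{sp}(a/2)$. Common eigenvectors are invariant, and $q(y):=\sum_d\dim(\Lambda^dV_1)^{\fh_1}y^d$ equals $1+y^a$ or $1+y^2+\dots+y^a$ respectively.
\end{itemize}
\end{lem}

\begin{proof}
If $\fh_1\subset\mathfrak{su}(V_1)$, the curvature tensors are Ricci-flat. Then (II) is the theorem of Berger and Simons \cite{Be,Si}, together with classical invariant theory. Otherwise the centre of $\fh_1$ is non-zero, and it is $\R\,i\,\Id$ by Schur's lemma. A common eigenvector $\sigma$ is then homogeneous. If its degree is positive, its character $\chi$ is non-zero, so $\chi\circ R\ne0$ for one of the curvature tensors $R$. In a unitary basis, the Bianchi identity gives
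\[
0=\sum_je_j\wedge R(e_l,\bar e_j)\sigma=\Big(\sum_j\chi(R(e_l,\bar e_j))e_j\Big)\wedge\sigma\qquad\text{for all }l .
\]
The invariant subspace $\{Y:Y\wedge\sigma=0\}$ is thus non-zero. It is therefore all of $V_1$, and $\sigma$ has degree $a$.
\end{proof}

\begin{thm}\label{gap}
Let $n\ge2$ and $b=\binom{n-1}{\min(r,r')}$. If a connected K\"ahler manifold $M^{2n}$, complete or not, does not have constant holomorphic sectional curvature $-4$, then
\[
\dim\cK_r(M,E)\le b\,\rk E
\]
for every coefficient bundle $E$. For all $n$, $r$ and $\rk E$, equality is attained on a complete such manifold.
\end{thm}

\begin{proof}
We use the elementary inequalities
\begin{equation}\label{binom}
\tbinom{n-1}r,\ \tbinom{n-1}{r'}\le b,\qquad\tbinom{n-2}r+\tbinom{n-2}{r'}\le b,\qquad\tbinom{n-1}{r-1}\le\begin{cases}b&\text{if }r\ne r',\\2b&\text{if }r=r'.\end{cases}
\end{equation}
Note that $\binom{n-2}r+\binom{n-2}{r'}$ is the coefficient of $y^r$ in $(1+y^3)(1+y)^{n-2}$.

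Restrict to a contractible open set on which $R^0\not\equiv0$, and apply Theorem~\ref{solutions} there. We may tensor $\cT$ with a line bundle of curvature $-2i\Omega$, and $E$ with its $(-r)$-th power. So we may assume that $\cT$ has curvature $R^0$. Let $\fh\neq0$ be its holonomy algebra at a point $x$. By the Ambrose--Singer theorem, $\fh$ is spanned by the values of the parallel translates of $R^0$. We view these as K\"ahler curvature tensors on $\cT_x$, with the translate of $\tau$ in their kernel.

The fibre $U=(\cU_r)_x$ is a unitary $\fh$-module. It suffices to show that each irreducible module $W$ occurs in $U$ with multiplicity $\mu(W)\le b\dim W$. Indeed, let $\mu'(W)$ be the multiplicity in $E$ of the bundle dual to the one defined by $W$. Then $\dim\cK_r(M,E)=\sum_W\mu(W)\mu'(W)$ and $\sum_W\mu'(W)\dim W\le\rk E$.

We first let $\dim W=1$ and distinguish three cases.

\emph{Case 1: $\fh$ acts trivially on $\cF$, and there is no $\ell$.} Then $R^0$ is supported on the $k$-dimensional spaces $(\cF+\C\tau)^\perp$, so $k\ge1$. The two summands of $U$ have dimensions $\binom mr$ and $\binom m{r'}$. If $k\ge2$, then \eqref{binom} gives $\dim U\le b$. If $k=1$, then $R^0$ is not trace-free. The two summands therefore have different characters, and each has dimension at most $b$.

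\emph{Case 2: $\fh$ acts trivially on $\cF$, and $\ell$ exists.} As $R^0$ preserves $\ell=\C(\tau-\nu)$ and annihilates $\tau$, it annihilates $\ell$. So the curvature tensors descend to $V=(\ell^\perp/\ell)_x$, where they are not all zero. As in (B2), $V=V_1\oplus V'$, and the image of $\fh$ in $\mathfrak u(V)$ contains an ideal $\fh_1$ which is trivial on $V'$ and acts on $V_1$ as in Lemma~\ref{berger}. The trivial submodule $\cF_x$ of $V$ lies in $V'$, and $\dim V'=n-1-a$. Hence $U$ embeds, as an $\fh_1$-module, in
\[
\Lambda^rV'\ \oplus\ \Lambda^{r-1}(V_1\oplus V')\ \oplus\ \big((\Lambda^{r'}V')^*\otimes\det V_1\big).
\]
In case (I), the two possible characters have multiplicities at most $\binom{n-a}r$ and $\binom{n-a}{r'}$. In case (II), $\mu(W)$ is at most the coefficient of $y^r$ in $(1+yq(y)+y^{a+2})(1+y)^{n-1-a}$. The first factor is bounded coefficientwise by $(1+y^3)(1+y)^{a-1}$: the two are equal for $a=2$, and for $a\ge3$ all coefficients of the latter up to degree $a+2$ are at least $1$. In both cases \eqref{binom} gives $\mu(W)\le b$.

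\emph{Case 3: $\fh$ acts non-trivially on $\cF$.} Now $\cT_x=V_1\oplus V'$ with $V_1\subset\cF_x$, and $\fh$ contains an ideal $\fh_1$ which is trivial on $V'$ and acts on $V_1$ as in Lemma~\ref{berger}. The space $V_1$ extends to a parallel subbundle. The component of $\tau$ in it is annihilated by $R^0$, and is non-zero on a dense set by Lemma~\ref{ball}. So some non-zero curvature tensor on $V_1$ with values in $\fh_1$ has a non-trivial kernel. Hence $a\ge2$. If $a=2$, that tensor is supported on a line and is not trace-free, so $a\geq3$ in case (II). Also $a\le m\le n$.

In case (I), the two characters have multiplicities $\binom{n+1-a}r$ and $\binom{n+1-a}{r'}$ in $\Lambda^r\cT_x$. In case (II), the dimension of the $\fh_1$-invariants is the coefficient of $y^r$ in $(1+y)q(y)\cdot(1+y)^{n-a}$. As before, $(1+y)q(y)$ is bounded coefficientwise by $(1+y^3)(1+y)^{a-2}$, with equality for $a=3$. All these numbers are at most $b$.

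Now let $\dim W\ge2$. We have to bound the dimension of the isotypic component of $W$ by $b(\dim W)^2$. If $k\ge1$, then $\dim U\le\binom{n-1}r+\binom{n-1}{r'}+\binom{n-1}{r-1}\le4b$. If $k=0$, then
\[
\dim U=\tbinom{n+1}r=\tbinom{n-1}r+\tbinom{n-1}{r'}+2\tbinom{n-1}{r-1},
\]
which is at most $4b$ for $r\ne r'$ and at most $6b$ for $r=r'$. Only the situation $k=0$, $r=r'$, $\dim W=2$ remains, and it falls under Case 3.

In case (II), $\fh_1$ has no non-trivial two-dimensional module, since $a\ge3$. The component then consists of $\fh_1$-invariants and has dimension at most $b$. In case (I), the central element $i\,\Id_{V_1}$ acts on $W$ as a scalar. So the component lies in a single space $\Lambda^dV_1\otimes\Lambda^{r-d}V'$, of dimension $c_d=\binom ad\binom{2r-a}{r-d}$. We have $c_d=c_{a-d}$, and for $a=2d$
\[
\frac{c_{d\pm1}}{c_d}=\frac d{d+1}\cdot\frac{r-d}{r-d+1}\ge\frac14,
\]
because $2\le a\le2r-1$. Thus $c_d\le\frac23\dim U\le4b$ for every $d$. This proves the estimate.

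For sharpness, let $N=\C$ be flat, let $\Xi\to N$ be a line bundle of curvature $2i\Omega_N$, and put $F=\Xi^{\oplus(n-1)}$. Then $B(F)$ is complete and contains a flat totally geodesic complex curve. With $\cF=\pi^*F\otimes L^*$, the parallel subbundle $\Lambda^r\cF$ of $\Lambda^r\cT$ is a sum of $\binom{n-1}r$ copies of one line bundle. Likewise $\det\cF^\perp\otimes\Lambda^{r-2}\cF$ is a sum of $\binom{n-1}{r'}$ copies of another. One of these two numbers is $b$. Taking for $E$ a sum of copies of the dual of the corresponding line bundle, we obtain $b\,\rk E$ independent solutions.
\end{proof}

\end{document}
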